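\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Is}{I_{\mathrm{start}}}
\newcommand{\Ig}{I_{\mathrm{goal}}}
\newcommand{\Low}{\mathsf{lower}}
\newcommand{\Rai}{\mathsf{raise}}

\title{Solving the sliding tile puzzle optimally\\is hard with three rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sliding tile puzzle, numbered tiles fill all but one cell of a
rectangular board, and a move pushes a tile into the empty cell.
Finding a shortest solution has been known to be NP-hard since 1986, but
the known reductions use boards that grow in both directions. We show
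that the problem is NP-complete on boards with \(r\) rows for every
fixed \(r\geq3\). On these boards it is already NP-complete to decide
whether the Manhattan distance, the standard lower bound on the number
of moves, is attained. One row is trivial, and the case of two rows
remains open.

\smallskip
\noindent\textbf{Keywords.} 15-puzzle, sliding tiles, pebble motion,
combinatorial reconfiguration, Manhattan distance.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Put three tiles on a \(2\times2\) board and walk the empty cell once
around it. Two tiles advance by one cell, and the third advances by two.
No shorter sequence has the same effect, because each of the four moves
brings a tile closer to the cell where it ends. Can we tell, on a larger
board, when a rearrangement is possible without wasting a move?

In the \emph{sliding tile puzzle}, \(rn-1\) distinct tiles occupy a board
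with \(r\) rows and \(n\) columns. A move slides a tile into the empty
cell from a cell that shares a side with it. The 15-puzzle is the case
\(r=n=4\). \textsc{Shortest Tile Sliding} asks whether a given
configuration \(\Is\) can be turned into a given configuration \(\Ig\)
with at most a given number of moves. The \emph{Manhattan distance}
between the two configurations is the sum, over all tiles, of the grid
distance from the initial cell to the target cell. It is a lower bound
on the number of moves and a classical heuristic in search algorithms
for the puzzle~\cite{korf}. We call a solution \emph{direct} if it
attains this bound.

Whether any solution exists is decided by a parity
test~\cite{johnsonstory,wilson}, and a solvable instance has a solution
with \(O((rn)^3)\) moves~\cite{kms}. Finding a shortest solution is
harder. Ratner and Warmuth proved NP-hardness on square
boards~\cite{ratner86,ratner90}. Demaine and Rudoy later gave a short
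proof by reduction from the rectilinear Steiner tree
problem~\cite{demainerudoy}.

Does the problem stay hard when the board is narrow? Both reductions let
the number of rows grow with the input. If this number is fixed, every
column is a separator of constant size, and for many problems that is
enough for dynamic programming. With one row the tiles cannot pass each
other and there is nothing to optimize. We know of no earlier hardness
result for any fixed number of rows.

\begin{theorem}\label{thm:main}
For every fixed \(r\geq3\), \textsc{Shortest Tile Sliding} is NP-complete
on boards with \(r\) rows. It is NP-complete even to decide whether a
solvable configuration of such a board has a direct solution to the
sorted configuration.
\end{theorem}

As usual, the \emph{sorted configuration} has the tiles in reading order
and the bottom right cell empty. We use no obstacles, and the tiles are
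all distinct.

\paragraph{Idea of the proof.}
We reduce from \textsc{Positive 1-in-3-SAT}. Three rows leave no room for
wires between variables and clauses, so we store the assignment in the
order of the moves. In our instances, a direct solution must take the
empty cell right along the top row and left along the other two rows,
a fixed number of times. At a given column, the leftward passes spell a
word, with a plus for the middle row and a minus for the bottom row.
Each pass shifts the row it uses. The running sum of the word therefore
tells us how far the two rows have slipped relative to each other.

A few tiles must change between these two rows, and each has a
prescribed place in its new row. Such a tile can make its change only
when the running sum has one particular value. It then alters one letter
of the word. Read from right to left, the board is thus a program whose
instructions flip one letter each, at a position with a prescribed
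running sum.

Where does a choice come from? We let the running sum descend twice
through the same values. An instruction can then act in the first
descent or in the second, which encodes a Boolean value. Flipping a
letter changes all later sums by two, so the exact position of a flip
depends on the flips made before it. We make the same flips in two
different orders and require the same result. Comparing the orders
counts how many choices in a given set went to the first descent. These
counts express the formula.

\paragraph{Related work.}
Goldreich proved that finding a shortest solution is NP-hard when the
board is an arbitrary graph~\cite{goldreich}. On square boards, Ratner
and Warmuth gave a constant-factor approximation~\cite{ratner90}, and
Parberry gave a solution with \(O(n^3)\) moves~\cite{parberry}.
With several empty cells or simultaneous moves, the problem is studied
as pebble motion, multi-agent path finding, or coordinated motion
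planning. Hardness results are known for grids~\cite{gefthalperin,
gozonyu,eiben} and for trees~\cite{geft}. Setting the budget equal to the
sum of the individual distances, so that every piece must follow a
shortest path, is a familiar device in that
literature; see Geft and Halperin~\cite{gefthalperin}.

Other reconfiguration problems are known to be hard on narrow graphs.
Wrochna obtained PSPACE-completeness at bounded bandwidth by simulating
string rewriting~\cite{wrochna}. Abbas, Hamieh, Mouawad, and Slim proved
NP-hardness of independent set reconfiguration at treewidth
four~\cite{abbas}. They keep a signed count of the moves of a shared
token and give each literal its own value of this count, in place of a
wire. The levels and zones below use the same technique, with the passes
of the empty cell as the counted moves.

\section{Preliminaries}\label{sec:preliminaries}

Rows are numbered from the top and columns from the left. We call rows
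1, 2, and 3 the \emph{top}, \emph{middle}, and \emph{bottom} rows, even
when \(r>3\). The empty cell is the \emph{hole}. In each move, the hole
and one tile take a step in opposite directions.

\begin{observation}\label{obs:direct}
A solution is direct if and only if no tile moves in two opposite
directions. In a direct solution, each tile stays in the rectangle
spanned by its initial and target cells.
\end{observation}
\begin{proof}
Each tile makes at least as many moves as the distance between these
cells. Equality holds exactly when it does not move both left and right
and does not move both up and down.
\end{proof}

\paragraph{Words and levels.}
A \emph{word} is a sequence of \(T\) signs, each \(+\) or \(-\). The
\emph{level} of a position is the number of plus signs before it minus
the number of minus signs before it. For each integer \(c\) there are two
\emph{instructions}:
\begin{itemize}
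\item \(\Low(c)\) changes a plus sign of level \(c\) into a minus sign;
\item \(\Rai(c)\) changes a minus sign of level \(c\) into a plus sign.
\end{itemize}
An instruction may be applied at any suitable position, and it cannot be
applied if there is none. For example, the positions of
\({-}{-}{+}{+}{-}{-}\) have levels \(0,-1,-2,-1,0,-1\). The instruction
\(\Rai(-1)\) can change the second sign or the sixth.

The instructions \(\Low(c)\) and \(\Rai(c)\) are \emph{inverse} to each
other. For a list \(P\) of instructions, let \(P^{-1}\) list their
inverses in reverse order.

\begin{observation}\label{obs:inverse}
The list \(P\) can turn a word \(w\) into a word \(w'\) if and only if
\(P^{-1}\) can turn \(w'\) into \(w\).
\end{observation}
\begin{proof}
Changing a sign does not change the level of its own position.
\end{proof}

\paragraph{Programs.}
Fix \(T\) and a list of \(M\geq1\) instructions with levels
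\(c_1,\ldots,c_M\). Let \(b_i\) be the number of \(\Low\) instructions
minus the number of \(\Rai\) instructions among the first \(i\), and put
\(\beta_i=\min(b_{i-1},b_i)\). The list is a \emph{program} if \(b_M=0\)
and, for every \(i\),
\begin{equation}\label{eq:range}
  0\leq\beta_i\leq T-1,\qquad -\beta_i\leq c_i\leq T-1-\beta_i .
\end{equation}
These inequalities hold whenever instruction \(i\) can be applied to
some word with \(b_{i-1}\) minus signs. Indeed, the other \(T-1\)
positions of that word contain exactly \(\beta_i\) minus signs.

An \emph{execution} of a program is a sequence of words
\(w_0,\ldots,w_M\) in which \(w_0={+}^T\) and instruction \(i\) turns
\(w_{i-1}\) into \(w_i\). The word \(w_i\) has \(b_i\) minus signs. In
particular, \(w_M={+}^T\).

\section{Core gadgets}\label{sec:gadgets}

\subsection{Two descents}\label{sec:descents}

For integers \(k\geq\ell\geq1\), put \(T=2k+\ell\) and
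\[
                     W={-}^{k}\,{+}^{k}\,{-}^{\ell}.
\]
Its two runs of minus signs are the \emph{first} and \emph{second
descents}. Their levels are \(0,-1,\ldots,-(k-1)\) and
\(0,-1,\ldots,-(\ell-1)\), respectively; see Figure~\ref{fig:descents}.
Let \(B\) be the list
\[
 \Low(0),\Low(-1),\ldots,\Low(-(k-1)),\quad
 \Low(\ell-1),\Low(\ell-2),\ldots,\Low(0).
\]

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=.9cm,y=.6cm,font=\small]
  \draw[thick] (0,0)--(4,-4)--(8,0)--(10.6,-2.6);
  \draw[densely dashed] (0,-1.3)--(10.6,-1.3) node[right] {a free marker};
  \draw[densely dashed] (0,-3.3)--(10.6,-3.3) node[right] {a bound marker};
  \fill (1.3,-1.3) circle (2.2pt);
  \fill (9.3,-1.3) circle (2.2pt);
  \fill (3.3,-3.3) circle (2.2pt);
  \node[above right] at (1.3,-1.3) {early};
  \node[above right] at (9.3,-1.3) {late};
\end{tikzpicture}
\caption{The levels along \(W\). A \(\Rai\) instruction can act on either
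descent, unless its level lies below the end of the second.}
\label{fig:descents}
\end{figure}

\begin{lemma}\label{lem:descents}
The list \(B\) turns \({+}^T\) into \(W\) and into no other word.
\end{lemma}
\begin{proof}
Suppose that the plus signs of a word are consecutive. Their levels are
then distinct, so a \(\Low\) instruction has at most one position to act
on. In \({-}^{j}{+}^{T-j}\), the first plus sign has level \(-j\). The
first \(k\) instructions therefore change the first \(k\) signs, in
order. In \({-}^{k}{+}^{k+\ell-j}{-}^{j}\), the last plus sign has level
\(\ell-1-j\). The remaining instructions therefore change the last
\(\ell\) signs, in reverse order.
\end{proof}

\subsection{Markers}\label{sec:markers}

Take \(N\) \emph{markers}, numbered \(1,\ldots,N\), and an integer \(F\)
with \(1\leq F\leq N\). The first \(F\) markers are \emph{free} and the
others are \emph{bound}. A \emph{placement} declares each marker
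\emph{early} or \emph{late}, with all bound markers early. It defines a
linear order \(\prec\): first come the early markers by increasing
number, and then the late markers by increasing number. For a placement
and an ordering \(\pi\) of the markers, put
\[
  a_\pi(i)=\bigl|\{\,j : j\prec i
                \text{ and \(j\) comes before \(i\) in \(\pi\)}\,\}\bigr|.
\]

Fix two orderings \(\pi,\sigma\) and integers
\(\delta_1,\ldots,\delta_N\) with \(|\delta_i|<N\). Use the word \(W\)
with
\[
                 k=6N^2+4N,\qquad \ell=6NF+4N .
\]
Let \(P\) consist of the instructions \(\Rai(-6Ni)\), with \(i\) running
through the markers in the order \(\pi\). Let \(Q\) consist of the
instructions \(\Rai(-6Ni-2\delta_i)\), with \(i\) running through the
markers in the order \(\sigma\).

\begin{lemma}\label{lem:markers}
Each of the lists \(P\) and \(Q\) can be applied to \(W\). They can turn
\(W\) into the same word if and only if some placement satisfies
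\begin{equation}\label{eq:markers}
       a_\pi(i)-a_\sigma(i)=\delta_i\qquad\text{for every marker }i .
\end{equation}
\end{lemma}
\begin{proof}
Both lists change only minus signs of \(W\). Define the \emph{depth} of
such a sign as the negative of its level in the original word \(W\). If
\(a\) signs to its left have been changed, a sign of depth \(d\) has
current level \(-d+2a\). Thus \(\Rai(-e)\) applies to an unchanged minus
sign exactly when
\begin{equation}\label{eq:depth}
                              d=e+2a .
\end{equation}

Define \emph{zone} \(i\) as the set of depths
\[
                  6Ni-2N,\ \ldots,\ 6Ni+4N-1 .
\]
The zones are disjoint and increase with \(i\). All of them occur in the
first descent. Zones \(1,\ldots,F\) occur in the second descent, and the
other zones are disjoint from it. We always have \(0\leq a<N\), and
\(|\delta_i|<N\). By~\eqref{eq:depth}, the instruction for marker \(i\),
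in either list, can only change a sign whose depth is in zone \(i\).

Suppose that we apply one of the lists to \(W\). Call \(i\) early if its
instruction acts in the first descent, and late otherwise. This is a
placement, and the changed signs appear from left to right in the order
\(\prec\). Hence the sign changed for marker \(i\) has depth
\[
   6Ni+2a_\pi(i)\quad\text{under }P,\qquad
   6Ni+2\delta_i+2a_\sigma(i)\quad\text{under }Q .
\]

Conversely, take any placement and one of the two lists. For marker
\(i\), choose the sign of the displayed depth in the descent prescribed
by the placement. This sign exists and lies in zone \(i\). The chosen
signs are therefore distinct and appear in the order \(\prec\).
By~\eqref{eq:depth}, each has the required level when its turn comes.

So each list has exactly one result for each placement. A result
determines its placement, since it has one changed sign for each zone.
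A result of \(P\) equals a result of \(Q\) exactly when the placements
agree and the two displayed depths agree for every \(i\). This is
condition~\eqref{eq:markers}.
\end{proof}

\subsection{Probes}\label{sec:probes}

A \emph{probe} is a pair \((p,p')\) of markers such that \(p'=p+1\) and
\(p\) comes before \(p'\) in \(\pi\). Choose some disjoint probes, and
obtain \(\sigma\) from \(\pi\) by exchanging the two markers of every
probe. Given a placement, the \emph{reading} of \((p,p')\) is the number
of early markers that have a smaller number than \(p\) and lie between
\(p\) and \(p'\) in \(\pi\).

\begin{lemma}\label{lem:probes}
Suppose that both markers of every probe are early. If marker \(i\)
belongs to no probe, then \(a_\pi(i)-a_\sigma(i)=0\). If the probe
\((p,p')\) has reading \(s\), then
\[
       a_\pi(p)-a_\sigma(p)=-s,\qquad a_\pi(p')-a_\sigma(p')=s+1 .
\]
\end{lemma}
\begin{proof}
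Let \(\varphi\) exchange the two markers of every probe and fix all other
markers. Write \(E(i)\) for the set of markers before \(i\) in \(\pi\).
The set of markers before \(i\) in \(\sigma\) is
\(\varphi(E(\varphi(i)))\).

The two markers of each probe are consecutive in \(\prec\). If \(i\)
belongs to no probe, the set \(\{j:j\prec i\}\) is therefore invariant
under \(\varphi\). It meets \(E(i)\) and \(\varphi(E(i))\) in the same
number of markers, which proves the first claim.

For a probe \((p,p')\), let \(S\) be the set of early markers with a
smaller number than \(p\). Then \(\{j:j\prec p\}=S\) and
\(\{j:j\prec p'\}=S\cup\{p\}\), and \(S\) is invariant under \(\varphi\).
The marker \(p\) comes before \(p'\) in \(\pi\) and after it in
\(\sigma\). Thus
\[
\begin{aligned}
 a_\pi(p)&=|S\cap E(p)|, & a_\sigma(p)&=|S\cap E(p')|,\\
 a_\pi(p')&=|S\cap E(p')|+1,\qquad & a_\sigma(p')&=|S\cap E(p)| .
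\end{aligned}
\]
The difference \(|S\cap E(p')|-|S\cap E(p)|\) is the reading \(s\).
\end{proof}

\section{The construction from 1-in-3-SAT}\label{sec:construction}

An instance \(\Phi\) of \textsc{Positive 1-in-3-SAT} consists of
\(m\geq1\) clauses, each a set of three variables. It is
\emph{satisfiable} if some assignment makes exactly one variable true in
every clause. Deciding this is NP-complete~\cite{schaefer},
\cite[Problem LO4]{gareyjohnson}. We assume that every variable occurs.
Label the occurrences \(1,\ldots,3m\), so that clause \(j\) contains
occurrences \(3j-2\), \(3j-1\), and \(3j\).

\paragraph{The markers.}
Occurrence \(q\) receives two markers, \(o_q\) and \(\bar o_q\). Clause
\(j\) receives a \emph{clause probe} \((f_j,f_j')\). These \(F=8m\)
markers are free. Number them in the order
\[
 o_1,o_2,o_3,f_1,f_1',\quad o_4,o_5,o_6,f_2,f_2',\quad\ldots,\quad
 o_{3m-2},o_{3m-1},o_{3m},f_m,f_m',\quad \bar o_1,\ldots,\bar o_{3m}.
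\]

For a variable with occurrences \(q_1,\ldots,q_h\), write
\[
  (y_1,\ldots,y_{2h})=(o_{q_1},\bar o_{q_1},\ldots,o_{q_h},\bar o_{q_h}).
\]
Give this variable \(2h-1\) \emph{link probes} \((e_j,e_j')\), for
\(1\leq j<2h\). Their markers are bound. Number them after the free
markers, one variable at a time, in the order
\(e_1,e_1',e_2,e_2',\ldots\). Since \(2h-1\geq h\), there are at least
\(3m\) link probes, and hence at least \(6m\) bound markers. The total
number \(N\) of markers satisfies \(14m\leq N\leq20m\).

\paragraph{The two orderings.}
The \emph{block} of a variable lists the triples \(e_j,y_j,e_{j-1}'\) for
\(j=1,\ldots,2h\), omitting the undefined markers \(e_0'\) and
\(e_{2h}\). For example, a variable with two occurrences has the block
\[
       e_1,y_1,\quad e_2,y_2,e_1',\quad e_3,y_3,e_2',\quad y_4,e_3' .
\]
The ordering \(\pi\) consists of \(f_1,\ldots,f_m\), then the blocks of
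all variables, and then \(f_1',\ldots,f_m'\). Obtain \(\sigma\) by
exchanging the two markers of every probe.

\paragraph{The required readings.}
Give the clause probe \((f_j,f_j')\) the \emph{required reading}
\(2j-1\). Give the link probe \((e_j,e_j')\) the required reading 1 if
\(j=1\) and 2 otherwise. For a probe \((p,p')\) with required reading
\(s\), put \(\delta_p=-s\) and \(\delta_{p'}=s+1\). Put \(\delta_i=0\)
for every other marker. Then \(|\delta_i|<N\) for all \(i\).

\begin{lemma}\label{lem:placement}
Some placement satisfies~\eqref{eq:markers} if and only if \(\Phi\) is
satisfiable.
\end{lemma}
\begin{proof}
\emph{All probes are early.} Consider a placement
satisfying~\eqref{eq:markers}. The link probes are early because they are
bound. Suppose that \(f_j\) is late. In \(\sigma\), it comes after all
bound markers, and these precede it in \(\prec\). Thus
\(a_\sigma(f_j)\geq6m\). In \(\pi\), fewer than \(m\) markers come before
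it. Therefore
\[
        a_\pi(f_j)-a_\sigma(f_j)<-5m<-(2j-1)=\delta_{f_j},
\]
a contradiction. If \(f_j'\) is late, the same argument with \(\pi\) and
\(\sigma\) exchanged gives
\(a_\pi(f_j')-a_\sigma(f_j')>5m>2j=\delta_{f_j'}\), again a
contradiction.

We may now restrict attention to placements in which all probes are
early. By Lemma~\ref{lem:probes}, such a placement
satisfies~\eqref{eq:markers} exactly when every probe has its required
reading.

\emph{Link probes.} The markers between \(e_j\) and \(e_j'\) in \(\pi\)
are \(y_j,e_{j-1}',e_{j+1},y_{j+1}\), as far as they are defined. All but
\(e_{j+1}\) have smaller numbers than \(e_j\). The probe thus has its
required reading exactly when one of \(y_j,y_{j+1}\) is early and the
other is late. All link probes of a variable have their required
readings exactly when its markers \(o_q\) are on one side and its markers
\(\bar o_q\) are on the other. Such a choice corresponds to a truth
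value: the variable is true if its markers \(o_q\) are early.

\emph{Clause probes.} The markers that lie between \(f_j\) and \(f_j'\)
in \(\pi\) and have smaller numbers than \(f_j\) are
\(o_1,\ldots,o_{3j}\) and \(f_1',\ldots,f_{j-1}'\). The reading is
therefore \(2j-1\) exactly when \(j\) of the markers
\(o_1,\ldots,o_{3j}\) are early. This holds for all \(j\) exactly when
each clause has one true variable.
\end{proof}

Let \(P\), \(Q\), and \(B\) be the lists of Section~\ref{sec:gadgets} for
these markers. Define \(\Pi\) as the concatenation of
\(B\), \(P\), \(Q^{-1}\), and \(B^{-1}\).

\begin{lemma}\label{lem:program}
The list \(\Pi\) is a program with \(T=O(m^2)\) and \(M=O(m^2)\). It has
an execution if and only if \(\Phi\) is satisfiable.
\end{lemma}
\begin{proof}
The bounds follow from \(N=O(m)\). The lists \(P\) and \(Q\) have the
same length, so \(b_M=0\). By Lemmas~\ref{lem:descents}
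and~\ref{lem:markers}, the list \(B\) can be applied to \({+}^T\), and
both \(P\) and \(Q\) can be applied to \(W\). With
Observation~\ref{obs:inverse}, this shows that each instruction \(i\) of
\(\Pi\) applies to some word with \(b_{i-1}\) minus signs.
Hence~\eqref{eq:range} holds.

In any execution, the word after \(B\) is \(W\). The last word is
\({+}^T\), so the word before \(B^{-1}\) is also \(W\), by
Observation~\ref{obs:inverse} and Lemma~\ref{lem:descents}. An execution
thus exists exactly when \(P\) and \(Q\) can turn \(W\) into the same
word. Lemmas~\ref{lem:markers} and~\ref{lem:placement} finish the proof.
\end{proof}

\section{The board}\label{sec:board}

We now turn an arbitrary program into a puzzle. Let the program have word
length \(T\) and \(M\) instructions. The board has \(r\geq3\) rows and
\[
                              n=8T(M+1)
\]
columns. In \(\Is\), the hole is in the top left corner and the tiles are
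placed arbitrarily.

\subsection{Rounds}\label{sec:rounds}

For \(1\leq t\leq T\), \emph{round \(t\)} is a walk of the hole in four
parts. The hole moves right along the top row to column \(n+1-t\), steps
down, moves left to column \(t\), and steps up into the top row. The
round is \emph{plain} if its third part stays in the middle row. Later
we allow this part to make detours through the bottom row, as in
Figure~\ref{fig:round}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=.5cm,y=.5cm,font=\small]
  \foreach \i in {0,...,24}{\draw[black!25] (\i,0)--(\i,3);}
  \foreach \j in {0,...,3}{\draw[black!25] (0,\j)--(24,\j);}
  \draw[thick,->] (1.5,2.5)--(21.5,2.5)--(21.5,1.5)--(16.5,1.5)
     --(16.5,.5)--(7.5,.5)--(7.5,1.5)--(2.5,1.5)--(2.5,2.35);
  \fill (1.5,2.5) circle (2pt);
  \node[below] at (16.5,0) {\(\Low\)};
  \node[below] at (7.5,0) {\(\Rai\)};
\end{tikzpicture}
\caption{The walk of the hole in round 3, with one detour. The tiles on
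the walk move in the opposite direction. The drawing is not to scale.}
\label{fig:round}
\end{figure}

\begin{lemma}\label{lem:plain}
Apply the plain rounds \(1,\ldots,T\) to \(\Is\).
\begin{enumerate}
\item A tile that starts in the top row moves at most \(T\) steps left
and then at most one step down. It moves down only if it starts in the
first \(2T\) columns.
\item A tile that starts in the middle row moves at most \(T\) steps
right and then at most one step up. Unless it starts in the last \(2T\)
columns, it moves exactly \(T\) steps right and stays in its row.
\item No other tile moves.
\end{enumerate}
\end{lemma}
\begin{proof}
Round \(t\) first shifts the top tiles in columns
\(\max(t,2),\ldots,n+1-t\) one step left. It then moves the middle tile
in column \(n+1-t\) up and shifts the middle tiles in columns
\(t,\ldots,n-t\) one step right. Finally, it moves the top tile in column
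\(t\) down.

Later rounds do not visit the top row beyond column \(n-t\) or the middle
row before column \(t+1\). A tile that has changed rows therefore never
moves again. The tile that moves down in round \(t\) has made at most
\(t\) steps left, so it started in a column at most \(2t\). A middle tile
that starts in column \(j\leq n-2T\) is, by induction, in column
\(j+t-1\) before round \(t\). This column lies between \(t\) and \(n-t\),
so the tile moves right in every round.
\end{proof}

\subsection{The target configuration}\label{sec:target}

Instruction \(i\) has its own \emph{site} at column \(x_i=n-8Ti\). The
sites thus run from right to left. \emph{Window \(i\)} consists of the
columns \(x_i-3T,\ldots,x_i+3T\). The windows are disjoint and lie
between columns \(5T\) and \(n-5T\).

In \(\Is\), let \(u_i\) be the middle tile in column \(x_i-c_i\), and let
\(v_i\) be the bottom tile in column \(x_i\). One of these is the
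\emph{switch} of site \(i\), and the other is its \emph{partner}. The
switch is \(v_i\) for a \(\Low\) instruction and \(u_i\) for a \(\Rai\)
instruction.

Divide the tiles that start in the middle and bottom rows into
\emph{sections} \(0,\ldots,M\), from right to left. For \(1\leq i\leq M\),
the tiles \(u_i\) and \(v_i\) are the leftmost tiles of section \(i-1\)
in their rows. Define \(\Ig\) as follows.
\begin{itemize}
\item Each switch ends in the row of its partner, immediately to the left
of the partner's target cell.
\item For \(0<i<M\), every other tile of section \(i\) stays in its row.
It ends \(T-b_i\) columns to the right if it is a middle tile, and
\(b_i\) columns to the right if it is a bottom tile.
\item All remaining tiles, and the hole, end where the \(T\) plain rounds
take them.
\end{itemize}
Since \(b_0=b_M=0\), the displacements in the second rule are also valid
for the tiles of sections \(0\) and \(M\) that are not switches, except
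for middle tiles in the last \(2T\) columns.

\begin{lemma}\label{lem:target}
These rules define a configuration. The target of each tile in the middle
or bottom row lies between \(0\) and \(T\) columns to its right. The only
tiles that change rows are the switches, some top tiles in the first
\(2T\) columns, and some middle tiles in the last \(2T\) columns.
\end{lemma}
\begin{proof}
Near the two ends of the board, the rules agree with the plain rounds.
Within a section, each row is translated as a whole. It remains to check
that the sections fit together at each site.

For a \(\Low\) instruction, \(b_i=b_{i-1}+1\). The middle tiles to the
left of \(u_i\) move one column less than \(u_i\). This opens one cell,
which the switch \(v_i\) fills. The bottom tiles to the left of \(v_i\)
move one column more than those to its right, and they close the gap
that it leaves. For a \(\Rai\) instruction, \(b_i=b_{i-1}-1\), and the
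same holds with the two rows exchanged.

The switch moves \(T-1-\beta_i-c_i\) columns to the right in the first
case and \(\beta_i+c_i\) columns in the second. Both numbers lie in
\([0,T-1]\) by~\eqref{eq:range}. The remaining claims follow from
\(0\leq b_i\leq T\) and Lemma~\ref{lem:plain}.
\end{proof}

By~\eqref{eq:range}, we have \(|c_i|<T\). As long as \(u_i\) and \(v_i\)
move at most \(T\) columns to the right, they remain strictly inside
window \(i\).

When the hole moves left through a window, we record a plus if it uses
the middle row and a minus if it uses the bottom row. Suppose that the
first \(t-1\) such traversals of window \(i\) each use a single row, as
recorded by a word \(w\). Each plus moves \(u_i\) one step right, and
each minus moves \(v_i\) one step right. Since \(u_i\) starts \(c_i\)
columns to the left of \(v_i\), after these traversals
\begin{equation}\label{eq:aligned}
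 \text{\(u_i\) and \(v_i\) share a column}
 \quad\Longleftrightarrow\quad
 \text{position \(t\) of \(w\) has level \(c_i\).}
\end{equation}
Figure~\ref{fig:switch} shows the effect of changing rows in that column.

\begin{figure}[!ht]
\centering
\(
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c}
 \text{Before} & \text{Hole steps down} & \text{Hole steps up}\\[2pt]
 \begin{array}{|c|c|c|c|}\hline
   a & u & b & \cdot\\ \hline
   c & v & d & \cdot\\ \hline
 \end{array}
 &
 \begin{array}{|c|c|c|c|}\hline
   a & v & u & b\\ \hline
   \cdot & c & d & \cdot\\ \hline
 \end{array}
 &
 \begin{array}{|c|c|c|c|}\hline
   \cdot & a & b & \cdot\\ \hline
   c & u & v & d\\ \hline
 \end{array}
\end{array}
\)
\caption{Four columns of the middle and bottom rows, before and after the
hole passes from right to left and changes rows in the column of \(u\)
and \(v\). Dots stand for other tiles. In both cases the switch ends
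immediately to the left of its partner.}
\label{fig:switch}
\end{figure}

\section{From an execution to a direct solution}\label{sec:forward}

\begin{lemma}\label{lem:forward}
If the program has an execution, then there is a direct solution from
\(\Is\) to \(\Ig\).
\end{lemma}
\begin{proof}
Let \(w_0,\ldots,w_M\) be an execution, and let \(t_i\) be the position
changed by instruction \(i\). Write \(w_i(t)\) for the sign at position
\(t\) of \(w_i\).

\emph{The walk.} Perform the rounds \(1,\ldots,T\). On its way left in
round \(t\), the hole enters window \(i\) in the row given by
\(w_{i-1}(t)\) and leaves it in the row given by \(w_i(t)\). It does not
change rows between windows. Since \(w_0=w_M={+}^T\), it is in the middle
row before the first window and after the last.

If \(t\neq t_i\), the two signs agree, and the hole crosses window \(i\)
in a single row. At the start of round \(t_i\), the tiles \(u_i\) and
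\(v_i\) share a column, by~\eqref{eq:aligned}. The hole changes rows in
this column. It arrives in the partner's row and pushes the partner one
step right. Its vertical step then moves the switch into the cell
immediately to the left of the partner. Later rounds move both tiles or
neither, so they stay adjacent.

\emph{The final positions.} The top row and the two ends of the board
behave as in the plain rounds. Consider any other tile of section \(j\)
that is not a switch. We claim that it moves one step right in round
\(t\) exactly when \(w_j(t)\) names its row. This is clear unless the
tile is in a window in which the hole changes rows during that round.

The tile moves at most \(T\) columns, so this can only be window \(j\) or
window \(j+1\). In window \(j\), the tile is strictly to the left of the
column of \(u_j\) and \(v_j\). The hole enters the tile's column after
changing rows, and so in the row given by \(w_j(t)\). In window \(j+1\),
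the tile is in the column of \(u_{j+1}\) and \(v_{j+1}\) or to its right.
The hole enters the tile's column before changing rows, again in the row
given by \(w_j(t)\). This proves the claim.

The word \(w_j\) has \(T-b_j\) plus signs and \(b_j\) minus signs. Hence
all these tiles reach their targets, and each switch reaches its target
next to its partner.

\emph{No move is wasted.} Tiles that start in the top row move only left
and down. Tiles that start in the middle or bottom row move only right,
apart from at most one vertical step. By Observation~\ref{obs:direct},
the solution is direct.
\end{proof}

\section{From a direct solution to an execution}\label{sec:backward}

\begin{lemma}\label{lem:backward}
If there is a direct solution from \(\Is\) to \(\Ig\), then the program
has an execution.
\end{lemma}
\begin{proof}
Fix a direct solution. We use Observation~\ref{obs:direct} and
Lemma~\ref{lem:target} throughout. No tile below the bottom row moves, so
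the hole stays in the first three rows.

\emph{The passes.} Let the \emph{channel} consist of the middle and
bottom cells in columns \(2T+1,\ldots,n-2T\). The tiles that change
between the top and middle rows never visit these columns. Any tile that
visits the channel therefore starts and ends in the middle or bottom row,
and it never moves left.

It follows that the hole cannot step between the channel and the top row.
It also cannot step right within, into, or out of the channel. The hole
starts and ends outside the channel. Thus, whenever it enters, it does so
at the right end and continues to the left end, using only leftward and
vertical steps. Call each such visit a \emph{pass}. Tiles in the channel
move only during passes.

Consider the boundary between columns \(n-4T\) and \(n-4T+1\), which lies
to the right of every window. Each pass moves exactly one channel tile
across it. The channel tiles that have to cross it belong to section
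\(0\). They are precisely the \(T\) middle tiles that start in columns
\(n-5T+1,\ldots,n-4T\). Hence there are exactly \(T\) passes, and all of
them cross this boundary in the middle row.

\emph{The words.} Put \(w_0={+}^T\). For \(i\geq1\), let the sign at
position \(t\) of \(w_i\) record the row in which pass \(t\) leaves
window \(i\). A vertical step in the channel must move a switch. The
switch of site \(i\) stays in window \(i\) and makes exactly one vertical
step, say during pass \(t_i\). So the hole never changes rows between
windows, and \(w_{i-1}\) records the rows in which the passes enter
window \(i\). Moreover, \(w_i\) differs from \(w_{i-1}\) only at position
\(t_i\).

For a \(\Low\) instruction, the switch moves up and the hole moves down,
so a plus becomes a minus. For a \(\Rai\) instruction, a minus becomes a
plus. It remains to show that position \(t_i\) has level \(c_i\) in
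\(w_{i-1}\).

\emph{The levels.} Let \(s\) be the switch of site \(i\) and \(s'\) its
partner. Suppose that \(s\) changes rows in column \(p\). In pass
\(t_i\), the hole crosses the part of the window to the right of \(p\) in
the row of \(s'\). On entering column \(p\), it pushes some tile \(y\)
from column \(p\) to column \(p+1\). Its next step moves \(s\) into the
cell immediately to the left of \(y\). At the start of the pass, both
\(s\) and \(y\) were in column \(p\).

The tile \(y\) is in window \(i\) and differs from \(s\), so it is not a
switch. From this moment on, \(s\), \(s'\), and \(y\) all remain in one
row, and their left-to-right order cannot change. In \(\Ig\), the tile
\(s'\) is immediately to the right of \(s\). If \(y\neq s'\), then \(y\)
lies strictly between \(s\) and \(s'\) from this moment to the end, which
is impossible. Hence \(y=s'\).

Thus \(u_i\) and \(v_i\) share a column at the start of pass \(t_i\). All
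earlier passes cross window \(i\) in a single row.
By~\eqref{eq:aligned}, position \(t_i\) has level \(c_i\) in \(w_{i-1}\).
The words \(w_0,\ldots,w_M\) form an execution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solvable instance has a solution with \(O((rn)^3)\) moves~\cite{kms},
so both problems are in NP.

Given \(\Phi\), construct the program of Lemma~\ref{lem:program} and the
board of Section~\ref{sec:board}. The board has \(O(m^4)\) columns and
can be built in polynomial time. By Lemmas~\ref{lem:program},
\ref{lem:forward}, and~\ref{lem:backward}, it has a direct solution if
and only if \(\Phi\) is satisfiable. Taking the Manhattan distance as the
bound on the number of moves proves that \textsc{Shortest Tile Sliding}
is NP-hard.

For the second statement, exchange \(\Is\) and \(\Ig\) and rotate the
board by half a turn. Both operations preserve the existence of a direct
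solution. The target now has its hole in the bottom right corner, and we
can rename the tiles so that it is sorted. If the parity test shows that
this instance is unsolvable, replace it by a fixed solvable instance with
no direct solution. For example, take the sorted \(r\times3\) board and
cyclically permute the three tiles in its top row. This instance is
solvable, and its first move must displace a tile from its target cell.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Finding a shortest solution of the sliding tile puzzle is NP-complete for
every fixed number of rows that is at least three. In particular, pebble
motion with a single empty vertex is NP-hard to optimize on graphs of
bandwidth three.

We have not settled the case of two rows. Our construction needs two rows
that move in the same direction and a third along which the hole returns,
so that case will need a different argument. Is \textsc{Shortest Tile
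Sliding} solvable in polynomial time on \(2\times n\) boards? The
reduction also separates only direct solutions from those that waste at
least one move. Does the problem have a polynomial-time approximation
scheme when the number of rows is fixed?

\section*{Use of AI}

The proofs and the text of this paper were produced by an AI model. They
have not been checked with a proof assistant or by computer experiments.

\end{document}
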